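\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the closed range problem for $\db$ with matrix weights \\ in the plane and the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the matrix weights of bounded curvature, in the plane or the disc, for which $\db$ has closed range in weighted $L^2$.
Up to a holomorphic change of frame and a bounded change of norm, they are the direct sums of a uniformly positively curved weight and a uniformly negatively curved one.
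In particular, H\"ormander's theorem has a converse in every rank, with no assumption on the size of the constant.
The best curvature bounds are given by two densities defined through Wiener--Masani factorization.
These densities also describe tangential sampling and interpolation in matrix-weighted Fock and Bergman spaces.

\medskip
\noindent{\bf Mathematics Subject Classification:} 32W05, 30H20, 47A68
\end{abstract}

\maketitle

\section{Introduction}

This article concerns weighted $L^2$ estimates for $\db$ acting on $\C^N$-valued functions on $X$, where $X$ is the plane or the unit disc.
Set $t=1$ in the first case and $t=1-|z|^2$ in the second.
Distances $d$ and balls $B(x,R)$ refer to the metric $|dz|/t$.
A \emph{weight} is a Borel function $W$ on $X$ whose values are positive definite $N\times N$ matrices.
We write $|v|_W^2=v^*Wv$ and study the operator
\begin{equation}
D=t\db \quad\text{in } L^2_W, \qquad \norm{u}_W^2=\int_X |u|_W^2\,\frac{dA}{t},
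\label{op}
\end{equation}
on its maximal domain.
Its kernel $A^2_W$ is a Fock or Bergman space.

The curvature of a smooth weight is
$$\Theta_W=-t^2\,\db\left(W^{-1}\partial W\right).$$
It is self-adjoint with respect to $W$, and inequalities such as $\Theta_W\ge\eps$ refer to all of its eigenvalues at all points.
Two weights are \emph{equivalent}, $W\asymp W'$, if $C^{-1}W\le W'\le CW$ on $X$.
We assume throughout that $W$ is \emph{regular}: there are $r,M>0$ such that every ball $B(x,r)$ carries an invertible holomorphic matrix $h$ with
\begin{equation}
e^{-M}h^*h\le W\le e^{M}h^*h .
\label{reg}
\end{equation}
By Lemma \ref{smooth} below, this holds exactly when $W$ is equivalent to a smooth weight of bounded curvature.
Our main result is as follows.

\begin{thm}
\label{main}
Let $W$ be a regular weight.
Then $D$ has closed range in $L^2_W$ if and only if there are a holomorphic map $T:X\to GL_N(\C)$, smooth weights $W_\pm$, and $\eps>0$ such that
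\begin{equation}
T^*WT\asymp W_+\oplus W_-,\qquad \Theta_{W_+}\ge\eps,\qquad \Theta_{W_-}\le-\eps .
\label{split}
\end{equation}
One of the two summands may be absent.
\end{thm}

Closed range means that the Dirac operator $\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$ has no spectrum in a punctured neighborhood of $0$.
Thus the theorem identifies the bounded non-abelian magnetic fields that produce a spectral gap.

That positive curvature gives solvability is H\"ormander's theorem \cite{Ho65}; see \cite{BO95} for the disc with the normalization \eqref{op}.
For $N=1$ and $W=e^{-\phi}$, it is classical that positivity on average is enough \cite{Ch91,BO95}, because the curvature is linear in $\phi$ and $\phi$ can be averaged.
For $N\ge2$ the curvature is nonlinear and this device is not available.
The known converses to H\"ormander's theorem \cite{Be98,HI21,DNWZ23} assume the optimal constant, or estimates for a whole family of twists or tensor powers.
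To our knowledge, the problem of characterizing the matrix weights that satisfy a single estimate with an unspecified constant was open.
On compact curves, the analogues of \eqref{split} are the existence of positively curved metrics on ample bundles \cite{Um73,CF90} and the decomposition of bundles on an elliptic curve \cite{At57}.

To prove Theorem \ref{main}, we first treat the case of a single summand, where we can also compute the best curvature bound.
For a ball $B$, let $W_B=h^*h$, where $h$ and $h^{-1}$ are bounded and holomorphic in $B$ and $h^*h=W$ a.e.\ on $\partial B$ (see Section \ref{flatSec}).
Let $s^+(R)$ and $s^-(R)$ be the supremum and the infimum of the logarithms of the eigenvalues of
$$W_{B(x,R)}(x)^{-1}W(x),\qquad x\in X.$$
Put $\Psi(R)=R^2$ in the plane and $\Psi(R)=2\log\cosh R$ in the disc.

\begin{thm}
\label{dens}
Let $W$ be a regular weight.
The limits $\kappa^\pm(W)=\lim_{R\to\infty}s^\pm(R)/\Psi(R)$ exist, and
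\begin{equation}
\begin{aligned}
\kappa^-(W)&=\sup\{a:\ \Theta_{W'}\ge a \text{ for some smooth } W'\asymp W\},\\
\kappa^+(W)&=\inf\{a:\ \Theta_{W'}\le a \text{ for some smooth } W'\asymp W\}.
\end{aligned}
\label{var}
\end{equation}
The operator $D$ is onto $L^2_W$ if and only if $\kappa^-(W)>0$.
It is bounded below if and only if $\kappa^+(W)<0$.
In either case, the curvature bound and the constant in $W'\asymp W$ can be chosen to depend only on $r$, $M$, and the constant in the estimate for $D$, and not on $N$.
\end{thm}

For $W=e^{-\phi}$, the logarithm in question is the mean of $\phi$ on $\partial B(x,R)$ minus $\phi(x)$, so $\kappa^\pm$ are uniform densities of $\Delta\phi$.
Since curvatures add under tensor products, Theorem \ref{dens} also shows that if $D$ is onto for two regular weights $W_1$ and $W_2$, then it is onto for $W_1\otimes W_2$.

Our last theorem concerns sampling and interpolation.
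Let $\La\subset X$ be separated, and fix $0<\rho\le\frac14$ so that the balls $B(\la,3\rho)$, $\la\in\La$, are disjoint.
Attach a subspace $S_\la\subset\C^N$ to each $\la$, and let $P_\la$ be the $W(\la)$-orthogonal projection with kernel $S_\la$.
Set $\RR f=(P_\la f(\la))_{\la\in\La}$, viewed in the Hilbert space of sequences $a_\la\in\operatorname{ran}P_\la$ with squared norm $\sum t(\la)|a_\la|^2_{W(\la)}$.
We call $(\La,S)$ \emph{interpolating} if $\RR$ maps $A^2_W$ onto this space, and \emph{sampling} if $\RR$ is bounded below on $A^2_W$.

On $B=B(x,R)$, write $W_B=h^*h$.
Let $\beta$ be the finite Blaschke--Potapov product for which the functions $\beta f$, with $f$ holomorphic in $B$, are exactly the holomorphic functions with value in $h(\la)S_\la$ at each $\la\in\La\cap B$.
It is unitary on $\partial B$.
With $\Phi=h^{-1}\beta$, let $s_\La^+(R)$ and $s_\La^-(R)$ be the supremum and the infimum of the logarithms of the eigenvalues of
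$$\Phi(x)^*W(x)\Phi(x),\qquad d(x,\La)\ge\rho .$$

\begin{thm}
\label{samp}
Let $W$ be regular with $\kappa^-(W)>0$.
The limits $\kappa_\La^\pm=\lim_{R\to\infty}s_\La^\pm(R)/\Psi(R)$ exist.
The pair $(\La,S)$ is interpolating if and only if $\kappa_\La^->0$, and it is sampling if and only if $\kappa_\La^+<0$.
\end{thm}

For $N=1$ and $S_\la=0$, Jensen's formula turns these conditions into the density conditions of Lyubarskii, Seip and Wallst\'en \cite{Ly92,Se92,SW92,Se93}, and of Berndtsson, Ortega-Cerd\`a and Seip \cite{BO95,OS98}.

The main difficulty is to produce a Hermitian weight of definite curvature from an inequality for holomorphic functions.
We do so by adding up flat weights on large overlapping rectangles.
Estimating Wiener--Masani factors by subharmonicity is the method of Coifman and Semmes \cite{CS93} and of Berndtsson and Rosay \cite{BR03}; it is applied on a rectangle in \cite{DKW18}.
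The new point is that an estimate for $D$ forces the flat weight to exceed $W$ exponentially, in every direction of $\C^N$, deep inside the rectangle.
This gain absorbs the errors made in cutting off the neighboring pieces, much as in Richberg's gluing of plurisubharmonic functions \cite{Ri68}.

In Section \ref{S2} we prove Theorem \ref{dens}, taking the gluing statement, Proposition \ref{glue}, for granted.
Theorem \ref{main} is proved in Section \ref{S3} and Theorem \ref{samp} in Section \ref{S4}.
Section \ref{S5} contains the proof of Proposition \ref{glue}.

\section{The proof of Theorem \ref{dens}}
\label{S2}

\subsection{Invariance, duality and curvature}

Let $\LL=t^2\partial\db$ and $d\mu=t^{-2}dA$.
The functions $\psi_x=\Psi(d(x,\cdot))$ satisfy $\LL\psi_x=1$, and we write $\psi=\psi_0$.
For the annulus $A_R=B(0,R+1)\setminus B(0,R)$ we have
\begin{equation}
c\le\int_{A_R}\frac{dA}{t}=\pi\left(\Psi(R+1)-\Psi(R)\right)\le CR,\qquad R\ge1 .
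\label{ann}
\end{equation}

If $\gamma$ is a holomorphic isometry of $X$, then $t\circ\gamma=|\gamma'|t$.
Hence the substitution $u\mapsto\sqrt{\gamma'}\,u\circ\gamma$, $W\mapsto W\circ\gamma$ preserves $\norm{u}_W$ and $\norm{Du}_W$.
We use this to move a given point to $0$.
All of our notions are also unchanged by a holomorphic change of frame.
Every holomorphic vector bundle on a noncompact Riemann surface is trivial \cite[Theorem 30.4]{Fo81}, so we may pass freely between weights and Hermitian holomorphic bundles on $X$.

Cutting off on large balls and mollifying shows that $C_0^\infty$ is a core for $D$.
The dual weight is $W^\vee=(W^T)^{-1}$, and the bilinear pairing $(u,v)=\int u^Tv\,dA/t$ identifies $L^2_{W^\vee}$ with the dual of $L^2_W$.
Under this pairing the transpose of $D$ is $-D$.
By the closed range theorem, $D$ is onto for $W$ if and only if it is bounded below for $W^\vee$, with the same constant.
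Likewise, the range is closed for $W$ if and only if it is closed for $W^\vee$, and it is then the annihilator of $A^2_{W^\vee}$.

Now let $W$ be smooth, and let $\nabla=\partial+W^{-1}\partial W$.
With inner products taken in $W$, we have $\partial\ip{u,v}=\ip{\nabla u,v}+\ip{u,\db v}$ and $\nabla\db-\db\nabla=t^{-2}\Theta_W$.
Therefore
\begin{align}
\LL|u|^2&=t^2\left(|\nabla u|^2+|\db u|^2+2\operatorname{Re}\ip{\nabla\db u,u}\right)-\ip{\Theta_Wu,u}\label{B1}\\
&=t^2\left(|\nabla u|^2+|\db u|^2+2\operatorname{Re}\ip{\db\nabla u,u}\right)+\ip{\Theta_Wu,u}.\label{B2}
\end{align}
At a given point, a holomorphic $f$ can have any value together with $\nabla f=0$.
So \eqref{B1} shows that
\begin{equation}
\Theta_W\le a\quad\Longleftrightarrow\quad \LL|f|^2\ge-a|f|^2\ \text{ for all local holomorphic } f .
\label{test}
\end{equation}
In that case \eqref{B1} and the Cauchy--Schwarz inequality give $\LL\log|f|^2\ge-a$ wherever $f\ne0$.
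We also record that $\Theta_{W^\vee}=-\Theta_W^T$ and $\Theta_{e^{-\phi}W}=\Theta_W+\LL\phi$.

\subsection{Flat weights}
\label{flatSec}

We use the Wiener--Masani theorem \cite{WM57} in the following form.
\emph{If $G$ is a measurable matrix function on the unit circle and $cI\le G\le CI$ with $c>0$, then $G=h^*h$ a.e., where $h$ and $h^{-1}$ are bounded and holomorphic in the disc. The factor $h$ is unique up to a constant unitary matrix on the left.}

By conformal mapping, this defines $W_U=h^*h$ on every Jordan domain $U\Subset X$.
Let $\tau_U\ge0$ solve $\LL\tau_U=-1$ in $U$ with zero boundary values.
For $U=B(x,R)$ we have $\tau_U=\Psi(R)-\psi_x$.
Since $\psi+\tau_U$ is harmonic, uniqueness gives
\begin{equation}
(W^\vee)_U=(W_U)^\vee,\qquad (e^{a\psi}W)_U=e^{a(\psi+\tau_U)}W_U .
\label{rules}
\end{equation}

\begin{lem}
\label{comp}
If $W\le CW'$ on $\partial U$, then $W_U\le CW'_U$ in $U$.
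If $W$ is smooth and $\Theta_W\le a$, then $W\le e^{a\tau_U}W_U$ in $U$.
If $\Theta_W\ge a$, then $W\ge e^{a\tau_U}W_U$.
\end{lem}

\begin{proof}
Let $W_U=h^*h$ and $W'_U=k^*k$.
The first claim is the maximum principle for $hk^{-1}$.
For the second, let $f=h^{-1}\xi$ with $\xi$ a unit vector.
Then $\log|f|_W^2-a\tau_U$ is bounded and subharmonic, and its boundary values vanish a.e., so it is nonpositive.
The third claim follows by duality.
\end{proof}

\begin{lem}
\label{smooth}
A regular weight is equivalent to a smooth weight of bounded curvature.
Conversely, a weight with the latter property satisfies \eqref{reg} for every $r$, with $M$ depending on $r$.
No constant depends on $N$.
\end{lem}

\begin{proof}
Take a partition of unity $\theta_j$ subordinate to balls $B(x_j,r/4)$, with bounded overlap and with uniformly bounded first and second derivatives in the metric of $X$.
Let $h_j$ be given by \eqref{reg} on $B(x_j,r)$, and put $W'=\sum\theta_jh_j^*h_j\asymp W$.
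Move a given point to $0$, and let $h$ be given by \eqref{reg} on $B(0,r)$.
Near $0$ we have $W'=h^*\big(\sum\theta_jk_j^*k_j\big)h$, where $k_j=h_jh^{-1}$ and $k_j^{-1}$ are holomorphic and bounded by $e^M$ on $B(0,r/2)$.
Cauchy's estimates now bound $\Theta_{W'}(0)$.
The converse follows from Lemma \ref{comp} with $U=B(x,r)$.
\end{proof}

In particular, applying the mean value inequality to $hf$ gives, for holomorphic $f$ and fixed $s>0$,
\begin{equation}
|f(x)|_W^2\le C_s\int_{B(x,s)}|f|_W^2\,d\mu .
\label{mean}
\end{equation}

\subsection{A strict maximum principle}

We say that $W$ satisfies the \emph{strict maximum principle} if there is $R\ge1$ such that
\begin{equation}
|f(x)|_W^2\le e^{-1}\sup_{\overline B(x,R)}|f|_W^2
\label{smp}
\end{equation}
for all $x\in X$ and all $f$ holomorphic near $\overline B(x,R)$.
The inequality can be iterated.
Hence $e^{-1}$ may be replaced by any number in $(0,1)$, and the property passes to equivalent weights.
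The next proposition is proved in Section \ref{S5}.

\begin{prop}
\label{glue}
If a regular weight $W$ satisfies \eqref{smp}, then there are a smooth weight $W'\asymp W$ and $\eps>0$ with $\Theta_{W'}\le-\eps$.
The constants depend only on $r$, $M$, and $R$.
\end{prop}

\begin{lem}
\label{cycle}
For a regular weight, the following are equivalent: $D$ is bounded below; the strict maximum principle holds; $\Theta_{W'}\le-\eps$ for some smooth $W'\asymp W$ and some $\eps>0$.
\end{lem}

\begin{proof}
Suppose that $\norm{u}\le K\norm{Du}$, and let $f$ be holomorphic near $\overline B(0,R+1)$.
Let $\chi$ be a $1$-Lipschitz cutoff that equals $1$ on $B(0,R)$ and vanishes outside $B(0,R+1)$.
Put $u=e^{-d(0,\cdot)/K}\chi f$.
A real $1$-Lipschitz function $\phi$ has $|D\phi|\le\frac12$, so the term containing the derivative of the exponential can be absorbed.
With \eqref{mean} and \eqref{ann} we obtain
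$$|f(0)|_W^2\le C\norm{u}^2\le CRe^{-2R/K}\sup_{A_R}|f|_W^2 .$$
For large $R$ this is the strict maximum principle.
Proposition \ref{glue} gives the next implication.

Finally, suppose that $\Theta_W\le-\eps$.
We use the twisted form of H\"ormander's argument, as in \cite{BO95}.
For $u\in C_0^\infty$, divide \eqref{B1} by $t$ and integrate.
The left side is $\int(\partial\db t)|u|^2dA\le0$.
Also
$$\int t\ip{\nabla\db u,u}\,dA=-\norm{Du}^2-\int\partial t\,\ip{\db u,u}\,dA,\qquad |\partial t|\le1 .$$
Thus $\eps\norm{u}^2\le\norm{Du}^2+2\norm{Du}\norm{u}$, and $D$ is bounded below.
\end{proof}

\subsection{The densities}

Let $a_0$ denote the infimum in \eqref{var}.
If $W'\asymp W$ and $\Theta_{W'}\le a$, then Lemma \ref{comp} gives $s^+(R)\le a\Psi(R)+C$.
So $\limsup s^+(R)/\Psi(R)\le a_0$.
By Lemmas \ref{comp} and \ref{smooth}, $a_0$ is finite.

Conversely, fix $R$ and let $a>s^+(R)/\Psi(R)$.
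The weight $\widetilde W=e^{a\psi}W$ is regular.
By \eqref{rules}, there is $\eta>0$ such that $\widetilde W(x)\le e^{-\eta}\widetilde W_{B(x,R)}(x)$ for all $x$.
Write $\widetilde W_{B(x,R)}=h^*h$ and apply the maximum principle to $hf$.
This gives
$$|f(x)|^2_{\widetilde W}\le e^{-\eta}\sup_{\partial B(x,R)}|f|^2_{\widetilde W}.$$
By Proposition \ref{glue}, $\widetilde W$ is equivalent to a weight of negative curvature.
Multiplying that weight by $e^{-a\psi}$ shows that $a_0\le a$.
Hence $a_0\le s^+(R)/\Psi(R)$ for every $R$, so $\kappa^+(W)$ exists and equals $a_0$.

Lemma \ref{cycle} now says that $D$ is bounded below exactly when $\kappa^+(W)<0$.
By \eqref{rules}, the quantity $s^-$ for $W$ is the negative of $s^+$ for $W^\vee$, so the statements about $\kappa^-$ follow by duality.
None of the constants above involves $N$.
This proves Theorem \ref{dens}.

\section{The proof of Theorem \ref{main}}
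\label{S3}

The positive summand in \eqref{split} will be spanned by the values of $A^2_W$.
Set
$$V_x=\{f(x):f\in A^2_W\},\qquad V'_x=\{g(x):g\in A^2_{W^\vee}\}.$$

\begin{prop}
\label{peak}
Assume that $D$ has closed range.
Then $V_x$ and $V'_x$ are each other's annihilators for every $x$.
Moreover, after $x$ is moved to $0$, there is a linear map $V_0\ni\xi\mapsto f_\xi\in A^2_W$ such that
\begin{equation}
f_\xi(0)=\xi,\qquad \big\|e^{\delta d(0,\cdot)}f_\xi\big\|_W\le C|\xi|_{W(0)},
\label{decay}
\end{equation}
with $\delta,C>0$ independent of $x$.
The same holds for $V'$ and $W^\vee$.
\end{prop}

\begin{proof}
If $f\in A^2_W$ and $g\in A^2_{W^\vee}$, then $f^Tg$ is holomorphic and integrable against $dA/t$.
The circular means of $|f^Tg|$ are nondecreasing and $dA/t$ has infinite mass, so $f^Tg=0$.
Thus $V_x$ annihilates $V'_x$.

For the opposite inclusion we need decaying solutions, which we obtain by the method of Combes and Thomas \cite{CT73}.
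There is $c>0$ such that the self-adjoint operator $\mathcal D=\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$ has no spectrum in $(-2c,2c)\setminus\{0\}$.
The operator
$$G=\frac1{2\pi i}\oint_{|\zeta|=c}(\mathcal D-\zeta)^{-1}\frac{d\zeta}{\zeta}$$
inverts $\mathcal D$ on its range.
If $\phi$ is real, bounded and $c$-Lipschitz, then $\|e^\phi\mathcal De^{-\phi}-\mathcal D\|\le c/2$, and so $\|e^\phi Ge^{-\phi}\|\le2/c$.
Take $\phi=c\min(d(0,\cdot),n)$ and let $n\to\infty$.
We find that each $b\in\operatorname{ran}D$ supported in $B(0,1)$ equals $Du$, where $u$ is linear in $b$ and $\|e^{cd(0,\cdot)}u\|\le C\norm{b}$.

Now let $\xi$ annihilate $V'_0$.
Take $h$ as in \eqref{reg} on $B(0,1)$, and set $F=h^{-1}h(0)$.
Let $\chi\in C_0^\infty(B(0,1))$ equal $1$ near $0$, and put $b=z^{-1}(D\chi)F\xi$.
For $g\in A^2_{W^\vee}$, the Cauchy--Pompeiu formula gives
$$(b,g)=\int\frac{\db\chi}{z}\,(F\xi)^Tg\,dA=-\pi\,\xi^Tg(0)=0 .$$
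Hence $b=Du$ with $u$ as above, and $u$ is holomorphic near $0$.
The function $f_\xi=\chi F\xi-zu$ is holomorphic and satisfies \eqref{decay} with $\delta=c/2$.
In particular $\xi\in V_0$.
The range of $D$ is also closed for $W^\vee$, so the argument applies to $V'$ as well.
\end{proof}

To split off $V$ we need a uniform estimate.
The proof adapts Berndtsson's maximum principle argument \cite{Be92} to vector bundles.

\begin{lem}
\label{sup}
Let $W$ be smooth with $\Theta_W\ge\eps>0$, and let $g$ be smooth with $|g|_W\le1$.
On each ball $B=B(0,n)$ there is a solution of $Du=g$ such that $\int_{B(x,1)}|u|_W^2d\mu\le C(\eps)$ whenever $B(x,2)\subset B$.
\end{lem}

\begin{proof}
The form $\int|\nabla v|^2dA=\int\big(|\db v|^2+t^{-2}\ip{\Theta_Wv,v}\big)dA$ is coercive on $H_0^1(B)$.
So there is $v$, smooth on $\overline B$ and zero on $\partial B$, with $D\nabla v=g$.
Since $2\big|\partial|v|\big|^2\le|\nabla v|^2+|\db v|^2$, formula \eqref{B2} gives
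$$\LL|v|\ge\tfrac\eps2|v|-t\quad\text{where } v\ne0 .$$
As $\LL t\le0$, the function $|v|-2t/\eps$ cannot have a positive maximum.
Thus $|v|\le2t/\eps$.

Put $u=\nabla v$.
Let $\chi\in C_0^\infty(B(x,2))$ equal $1$ on $B(x,1)$, with $0\le\chi\le1$ and $|D\chi|\le1$.
Then
$$\int\chi^2|u|^2dA=-\int\ip{\db(\chi^2u),v}\,dA\le\frac2\eps\int_{B(x,2)}\left(2\chi|u|+1\right)dA .$$
The claim follows by absorbing the term with $|u|$, because $t$ is comparable to $t(x)$ on $B(x,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{split} holds, then the last paragraph of the proof of Lemma \ref{cycle} shows that $D$ is bounded below for $W_-$ and, by duality, onto for $W_+$.
So the range is closed.

Assume now that the range is closed, and let $E$ be the trivial bundle with the metric $W$.
The dimensions of $V_x$ and $V'_x$ are lower semicontinuous and add up to $N$.
Hence they are constant, and $V$ is a holomorphic subbundle of $E$.
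Give $V$ the induced metric and $Q=E/V$ the quotient metric, so that $Q^*=V'$ isometrically.

We first construct local frames adapted to $V$.
Move a given point to $0$, let $\Pi$ be the $W(0)$-orthogonal projection onto $V_0$, and let $h$ and $F$ be as in the proof of Proposition \ref{peak}.
Define
$$\Sigma(z)\xi=f_{\Pi\xi}(z)+F(z)(I-\Pi)\xi .$$
Then $\Sigma(0)=I$, and $|h\Sigma\xi|\le C|\xi|_{W(0)}$ on $B(0,1)$ by \eqref{mean} and \eqref{decay}.
By Cauchy's estimates, $|\Sigma(z)\xi|_W$ is comparable to $|\xi|_{W(0)}$ on a ball of fixed radius.
There $\Sigma(z)$ maps $V_0$ onto $V_z$.
It follows that $V$ and $Q$ are regular, and that the projection $E\to Q$ has uniformly bounded holomorphic right inverses on balls of a fixed radius.

Next we determine the signs of the curvatures.
Let $g$ be a holomorphic section of $V^*$ near $\overline B(0,R+1)$, and let $\xi\in V_0$.
The value at $0$ of the holomorphic function $g(f_\xi)$ is its mean over $A_R$ with respect to $dA/t$.
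By \eqref{ann} and \eqref{decay},
$$|g(0)(\xi)|\le Ce^{-\delta R}|\xi|_{W(0)}\sup_{A_R}|g| .$$
So $V^*$ satisfies the strict maximum principle.
The same argument with $V'$ shows that $Q$ does too.
By Proposition \ref{glue}, $V$ and $Q$ have equivalent smooth metrics $W_+$ and $W_-$ with $\Theta_{W_+}\ge\eps$ and $\Theta_{W_-}\le-\eps$.

It remains to split the extension.
Patching the local right inverses with a partition of unity gives a smooth right inverse $\sigma_0:Q\to E$ such that $\sigma_0$ and $D\sigma_0$ are bounded.
The section $D\sigma_0$ takes values in $\operatorname{Hom}(Q,V)=V\otimes Q^*$, whose curvature in the metric $W_+\otimes W_-^\vee$ is at least $2\eps$.
Lemma \ref{sup} gives sections $u_n$ of this bundle with $Du_n=D\sigma_0$ on $B(0,n)$.
Then $\sigma_0-u_n$ is a holomorphic right inverse, and by \eqref{mean} it is bounded on $B(0,n-2)$ independently of $n$.
By Montel's theorem there is a bounded holomorphic right inverse $\sigma$ on $X$.
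The map $(v,q)\mapsto v+\sigma q$ is a holomorphic isomorphism $V\oplus Q\to E$, bounded together with its inverse.
Trivializing $V$ and $Q$ gives \eqref{split}.
\end{proof}

\section{The proof of Theorem \ref{samp}}
\label{S4}

\subsection{The modified bundle}

The holomorphic germs $f$ with $f(\la)\in S_\la$ for $\la\in\La$ are the sections of a vector bundle $E_\La$, which agrees with the trivial bundle off $\La$.
Indeed, let $\zeta$ be an isometric coordinate centered at $\la$, take $h$ as in \eqref{reg} on $B(\la,1)$, and set $F_\la=h^{-1}h(\la)$.
Near $\la$ these germs are exactly the functions
$$f=F_\la(I-P_\la+\zeta P_\la)\tilde f,\qquad \tilde f\ \text{holomorphic}.$$
Define a metric $W^\La$ on $E_\La$ by taking the norm of $f$ to be $|\tilde f|_{W(\la)}$ on $B_\la=B(\la,\rho)$ and $|f|_W$ elsewhere.
This norm is comparable to $|\tilde f|_{W(\la)}$ on $B(\la,3\rho)$, and to $|f|_W$ outside $Z=\bigcup B(\la,\rho/2)$.
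Hence $W^\La$ is regular.
Also $|f|_W\le C|f|_{W^\La}$ everywhere.

\begin{lem}
\label{same}
The limits $\kappa_\La^\pm$ exist and equal $\kappa^\pm(W^\La)$.
\end{lem}

\begin{proof}
On $B=B(x,R)$ the columns of $\Phi$ form a holomorphic frame of $E_\La$.
Let $W^\Phi$ be the metric in which this frame is orthonormal.
We claim that, at the point $x$,
\begin{equation}
C^{-1}e^{-C(\Psi(R)-\Psi(R-2))}\,W^\La_{B(x,R-1)}\le W^\Phi\le C\,W^\La_{B(x,R)} .
\label{sand}
\end{equation}
The second inequality follows from the maximum principle, as in Lemma \ref{comp}, because $W^\Phi=W\le CW^\La$ a.e.\ on $\partial B$.
For the first, let $f=\Phi\xi$ with $|\xi|=1$.
Then $|f|_{W_B}=|\beta\xi|\le1$, so $|f|_W^2\le Ce^{C\tau_B}$ by Lemmas \ref{comp} and \ref{smooth}.
On $\partial B(x,R-1)$ this gives $|f|^2_{W^\La}\le Ce^{C(\Psi(R)-\Psi(R-2))}$; at points of $B_\la$ we use the maximum principle for $\tilde f$.
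Lemma \ref{comp} now yields \eqref{sand}.

Since $\Psi(R)-\Psi(R-2)=o(\Psi(R))$, it remains to check that $\kappa^\pm(W^\La)$ can be computed using only the centers with $d(x,\La)\ge\rho$.
Let $\hat s(R)\le s^+(R)$ be the supremum restricted in this way, and let $a>\liminf\hat s(R)/\Psi(R)$.
As in Section \ref{S2}, the metric $e^{a\psi}W^\La$ satisfies \eqref{smp} at these centers, with an arbitrarily small constant for suitable $R$.
For $x\in B_\la$, regularity gives $|f(x)|\le C\sup_{\partial B_\la}|f|$, so \eqref{smp} holds everywhere with a larger radius.
Hence $\kappa^+(W^\La)\le a$.
The same argument for the dual metric handles $\kappa^-$.
\end{proof}

\subsection{Reduction to estimates for $D$}

By Lemma \ref{same} and Theorem \ref{dens}, it suffices to prove two equivalences: interpolation holds exactly when $D$ is onto for $E_\La$, and sampling holds exactly when $D$ is bounded below for $E_\La$.
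Note that $D$ is onto for $W$, since $\kappa^-(W)>0$.

Choose $\chi_\la\in C_0^\infty(B_\la)$ equal to $1$ on $B(\la,\rho/2)$, with $|\chi_\la|+|D\chi_\la|\le C$.
We use three local facts.
\begin{enumerate}
\item The function $Ja=\sum\chi_\la F_\la a_\la$ is holomorphic on $Z$, with $\RR Ja=a$ and $\norm{Ja}+\norm{DJa}\le C\norm{a}$.
\item If $u$ is holomorphic on $Z$, then $\norm{\RR u}\le C\norm{u}_W$ by \eqref{mean}.
If also $\RR u=0$, then $u$ is a section of $E_\La$, and the norms of $u$ and of $Du$ in $W^\La$ are comparable to those in $W$.
Here we use the maximum principle for $\tilde u$.
\item Given an $L^2$ section $g$ of $E_\La$, there is a section $w$ with $Dw=g$ on $Z$ and $\norm{w}+\norm{Dw}\le C\norm{g}$.
To get it, solve on each $B_\la$ with the Cauchy transform in the frame above, and multiply by $\chi_\la$.
\end{enumerate}

Suppose that $(\La,S)$ is interpolating.
To solve $Du=g$ in $E_\La$, we may assume by (3) that $g=0$ on $Z$.
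Solve $Dv=g$ in $L^2_W$ and choose $f\in A^2_W$ with $\RR f=\RR v$.
By (2), $u=v-f$ is a solution in $E_\La$.
Conversely, suppose that $D$ is onto for $E_\La$.
Given $a$, solve $Du=DJa$ in $E_\La$.
Then $f=Ja-u$ lies in $A^2_W$ and $\RR f=a$.

Suppose that $(\La,S)$ is sampling, and let $u$ be in the domain of $D$ for $E_\La$.
By (3) we may assume that $Du=0$ on $Z$.
Solve $Dv=Du$ with $\norm{v}_W\le C\norm{Du}$.
Then $f=u-v$ lies in $A^2_W$ and $\RR f=-\RR v$.
So $\norm{f}\le C\norm{v}$, and hence $\norm{u}\le C\norm{Du}$.
Conversely, if $D$ is bounded below for $E_\La$, apply this to $u=f-J\RR f$ with $f\in A^2_W$.
By (1) and (2) we get $\norm{f}\le C\norm{\RR f}$.
This proves Theorem \ref{samp}.

\section{The proof of Proposition \ref{glue}}
\label{S5}

By Lemma \ref{smooth}, after changing $M$ and $R$ we may assume that $W$ is smooth, that $-M\le\Theta_W\le M$, and that \eqref{smp} holds.
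In this section $c$ and $C$ are absolute constants.
We begin with a cover by bricks, of the kind used for asymptotic dimension in \cite{Gr93}.

\begin{lem}
\label{cover}
For each $L\ge1$ there is a locally finite family $\mathcal U$ of Jordan domains $U\Subset X$ with the following properties.
\begin{enumerate}
\item[(a)] Each point lies in at most four members, and each ball $B(x,L)$ lies in some member.
\item[(b)] $\mu(B(p,1)\setminus U)\ge c$ for all $p\in\partial U$.
\item[(c)] $\tau_U\le100L^2$ and $\tau_U\le CL^2d(\cdot,\partial U)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the plane, take the open squares of side $4L$ centered at the points of $2L\Z^2$.
For the disc, pass to the upper half-plane with the metric $|dw|/(2\operatorname{Im}w)$.
With $q=e^{2L}$, take the rectangles
$$q^{2j-2}<\operatorname{Im}w<q^{2j+2},\qquad |\operatorname{Re}w-2mq^{2j+2}|<2q^{2j+2},\qquad j,m\in\Z .$$
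A ball of radius $L$ centered at height $y$ lies between the heights $y/q$ and $qy$, and its Euclidean half-width is less than $qy$.
Choosing $j$ with $q^{2j-1}\le y\le q^{2j+1}$ and then the nearest $m$ gives (a).
In both cases $U$ lies on one side of a horizontal or vertical line through any $p\in\partial U$, which gives (b).

Each $U$ has diameter at most $10L$, so $\tau_U\le\Psi(10L)\le100L^2$.
Given $p\in\partial U$, normalize by a translation or a dilation so that $p=0$ in the plane and $p=i$ in the half-plane.
Choose Euclidean coordinates $(s_1,s_2)$ centered at $p$ with $U\subset\{s_1>0\}$.
On $U\cap\{|s|<\frac12\}$ we have $|\Delta\tau_U|\le C$.
Comparison there with the barrier $CL^2(s_1-s_1^2+s_2^2/2)$ proves the second bound in (c).
\end{proof}

The next lemma provides the exponential gain.

\begin{lem}
\label{gain}
There is $m_0=m_0(M,R)$, independent of $L$, such that for all $U\in\mathcal U$,
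$$W_U\ge\exp\left(\frac{d(\cdot,\partial U)}{R}-m_0-1\right)W\quad\text{in }U .$$
\end{lem}

\begin{proof}
Write $W_U=h^*h$, fix a unit vector $\xi$, and set $v=\log|h^{-1}\xi|_W^2$.
Then $\LL v\ge-M$, and $v\le M\tau_U$ by Lemma \ref{comp}.
Extend $v^+=\max(v,0)$ by zero outside $U$.
It is continuous, and $v^++M\psi_z$ is subharmonic on $X$ for every $z$.
Let $m=\sup v^+<\infty$.

If $d(z,\partial U)>R$, then \eqref{smp} gives $v(z)\le m-1$.
If $d(z,\partial U)\le R$, then by (b) the function $v^+$ vanishes on a fraction $\omega=\omega(R)>0$ of $B(z,R+1)$.
The mean value inequality on this ball gives
$$v(z)\le(1-\omega)m+M\Psi(R+1).$$
Together, the two cases show that $m\le m_0:=M\Psi(R+1)/\omega$.
By induction from \eqref{smp}, we have $v(z)\le m_0-n$ whenever $d(z,\partial U)>nR$.
Since $\xi$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
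For $U\in\mathcal U$, let $K_U=\{z\in U:d(z,\partial U)\le L^{-2}\}$.
Choose $\chi_U\in C_0^\infty(U)$ with $0\le\chi_U\le1$, with $\chi_U=1$ on $U\setminus K_U$, and with
$$t^2|\partial\chi_U|^2+|\LL\chi_U|\le CL^4 .$$
Such a function is obtained by mollifying an indicator with a radial kernel at scale $L^{-2}/4$.
Define
$$H_U=e^{-\tau_U/L^2}W_U,\qquad W'=\sum_{U\in\mathcal U}\chi_U^2H_U .$$
Then $\Theta_{H_U}=-L^{-2}$, and $e^{-100}W_U\le H_U\le W_U\le e^{M\tau_U}W$ by (c) and Lemma \ref{comp}.
In particular $H_U\le e^{CM}W$ on $K_U$.
Property (a) and Lemma \ref{gain} give
\begin{equation}
c\,e^{L/R-m_0}\,W\le W'\le4e^{100ML^2}W .
\label{equiv}
\end{equation}
So $W'$ is a smooth weight equivalent to $W$.

Let $f$ be a local holomorphic function.
By \eqref{B1}, with norms and $\nabla$ taken in $H_U$,
\begin{align*}
\LL\left(\chi_U^2|f|^2\right)
&\ge\chi_U^2\left(t^2|\nabla f|^2+L^{-2}|f|^2\right)-4t^2\chi_U|\partial\chi_U|\,|\nabla f|\,|f|-|\LL\chi_U^2|\,|f|^2\\
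&\ge L^{-2}\chi_U^2|f|^2-CL^4\,\mathbf 1_{K_U}|f|^2 .
\end{align*}
We sum over $U$, and use the bound on $K_U$ followed by \eqref{equiv}:
$$\LL|f|^2_{W'}\ge L^{-2}|f|^2_{W'}-Ce^{CM}L^4|f|_W^2
\ge\left(L^{-2}-CL^4e^{CM+m_0-L/R}\right)|f|^2_{W'} .$$
Choose $L=L(M,R)$ so large that the last factor is at least $\frac12L^{-2}$.
By \eqref{test}, $\Theta_{W'}\le-\frac12L^{-2}$.
\end{proof}

\end{document}
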